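# Efficient estimation of separable scatter for high-dimensional matrix elliptical data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the row and column scatter of a centred matrix elliptical distribution can be estimated when its generator is unknown. Let the two dimensions grow proportionally and the sample size grow at any rate. The sharp risk is then a function of $\frac13+\frac{4\pi^2}{3}\mathrm E\int g^3$, where $g$ is the limiting density of the logarithms of the squared singular values. One explicit estimator attains this risk for all generators, without moment or smoothness assumptions. It is fully efficient for matrix normal data and minimax over the whole family. For large square matrices, the minimax risk is three times the Gaussian risk.

## 1. Introduction

Consider independent copies $X_1,\dots,X_n$ of the $p_1\times p_2$ matrix
$$X=\Sigma_1^{1/2}Z\Sigma_2^{1/2},\qquad Z\sim F,\tag{1}$$
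where $p_1\ge p_2=:r\ge2$ and $\Sigma_j$ belongs to the set $\mathcal M^{p_j}$ of positive definite matrices with determinant one. The generator $F$ ranges over the class $\mathcal F$ of laws under which $Z$ has rank $r$ almost surely and $O_1ZO_2^\top\sim Z$ for all orthogonal $O_1,O_2$. This is the matrix elliptical model with known centre. We assume no moments and no density.

Virta and Matsuda (2026) base their test of separability in this model on the Gaussian maximum likelihood estimator of $\Theta:=\Sigma_2\otimes\Sigma_1$. Their theory requires fixed dimensions and fourth moments. We ask what the best estimator of $\Theta$ is, and how its accuracy depends on $F$. The risk of a positive definite estimator $\tilde\Theta$, separable or not, is measured in the normalized Fisher–Rao metric:
$$\mathcal R(\tilde\Theta,F):=\sup_{\Sigma_1,\Sigma_2}\mathrm E\min\Big\{1,\frac{1}{p_1p_2}\big\|\log(\Theta^{-1/2}\tilde\Theta\Theta^{-1/2})\big\|_F^2\Big\}.$$

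Let $t_1(X)\ge\dots\ge t_r(X)$ be the logarithms of the eigenvalues of $X^\top X$, and let $\mu_X$ be their empirical distribution. For a probability measure $\mu$ on $\mathbb R$ with density $g\in L^3$, put
$$J(\mu):=\frac13+\frac{4\pi^2}{3}\int g(t)^3\,dt,$$
and put $J(\mu):=\infty$ for all other $\mu$. Finally, for $\gamma\in(0,1]$ let
$$\mathcal V(J):=\frac1{\gamma(1-\gamma+\gamma^2J)}+\frac1J,\qquad\mathcal V(\infty):=0.$$
The estimator $\hat\Theta_\eta$ below is defined in Section 2. It does not use $F$.

**Theorem 1.** *Let $n\to\infty$ and $p_2\to\infty$ with $p_2/p_1\to\gamma\in(0,1]$, and take $\eta=1/\log\min(n,r)$.*

*(i) Let $Z\sim F_n\in\mathcal F$. Suppose that $\mu_Z$, possibly after a translation depending on $Z$, converges in distribution to a random probability measure $\mu$. Then*
$$\limsup n\,\mathcal R(\hat\Theta_\eta,F_n)\le\mathcal V\{\mathrm EJ(\mu)\}.$$

*(ii) For every random probability measure $\mu$ there are $F_n\in\mathcal F$, with densities and finite fourth moments, such that $\mu_Z$ converges in distribution to $\mu$ and*
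$$\liminf n\inf_{\tilde\Theta}\mathcal R(\tilde\Theta,F_n)\ge\mathcal V\{\mathrm EJ(\mu)\}.$$
*The infimum includes estimators that know $F_n$.*

*(iii) Both $n\sup_{F\in\mathcal F}\mathcal R(\hat\Theta_\eta,F)$ and $n\inf_{\tilde\Theta}\sup_{F\in\mathcal F}\mathcal R(\tilde\Theta,F)$ converge to $\mathcal V(1/3)$.*

The theorem imposes no relation between $n$ and the dimensions. For square matrices, the limit $\mathcal V$ is $2$ at the matrix normal distribution, $4$ at the matrix $t$-distribution with fixed degrees of freedom, and $6$ in the worst case.

The minimax statement has a version that allows fixed dimensions. Write
$$m_j:=\frac{(p_j+2)(p_j-1)}2,\qquad\mathcal I_j^*:=p_jr(p_j-r)+\frac{r(r^2-1)}3.$$

**Theorem 2.** *Let $n\to\infty$ with $p_1/p_2$ bounded. Then both $n\sup_{F\in\mathcal F}\mathcal R(\hat\Theta_{\pi/3},F)$ and $n\inf_{\tilde\Theta}\sup_{F\in\mathcal F}\mathcal R(\tilde\Theta,F)$ equal*
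$$\sum_{j=1}^2\frac{4m_j^2}{p_j\mathcal I_j^*}+o(1).$$

For elliptical vectors, Tyler (1987) gave a distribution-free estimator with minimax asymptotic variance. Its finite-sample error was bounded by Franks and Moitra (2020) and, optimally, by Lau and Ramachandran (2025). Efficient estimation in fixed dimension was studied by Bickel (1982) and Hallin et al. (2006). The Kronecker versions of Tyler's estimator (Soloveychik and Trushin, 2016; Sun et al., 2016) are designed for the smaller family in which $\mathrm{vec}(X)$ is elliptical. For Gaussian matrices and tensors, McCormack and Hoff (2023) study efficiency, while Franks et al. (2026) and He and Cheng (2026) obtain high-dimensional rates up to constants.

Relative to these works, our results (i) cover the whole model (1), (ii) give the exact constant in high dimension, and (iii) attain it adaptively for every limiting spectrum. We know of no earlier result of this kind.

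Several ingredients are borrowed. The functional $J$ is a multiplicative analogue of the free Fisher information of Voiculescu (1993). Sums of inverse eigenvalue gaps, which we smooth, are familiar from Stein's covariance estimator. One-step estimation with sample splitting goes back to Le Cam and Bickel. The sources of the preliminary estimator are given in Section 2.1.

Section 2 constructs the estimator and bounds its risk. Section 3 expresses that bound through $J$. Section 4 gives the lower bounds and proves Theorems 1 and 2, and Section 5 contains examples. Throughout, $\|\cdot\|$ is the operator norm and $\mathcal H^p$ is the space of traceless symmetric $p\times p$ matrices, so that $\dim\mathcal H^{p_j}=m_j$. The positive constants $c,C$ may change from line to line.

## 2. Estimation theory

### 2.1. A distribution-free preliminary estimator

Let $Y_1,\dots,Y_n$ be $p\times r$ matrices of rank $r$, and let $Y_{ik}$ consist of the first $k$ columns of $Y_i$. Put $w_k=2$ for $k<r$ and $w_r=p-r+1$. Define $S$ as the minimizer over $\mathcal M^p$ of
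$$\sum_{i=1}^n\sum_{k=1}^rw_k\log|Y_{ik}^\top S^{-1}Y_{ik}|.\tag{2}$$
If there is no unique minimizer, set $S=I_p$.

For $r=1$ this is Tyler's estimator. In general, (2) comes from the likelihood of the nested column spans of a Gaussian matrix, the classical Poisson kernel on a flag manifold. The case of a single subspace was studied by Auderset et al. (2008).

**Theorem 3.** *Let $p\ge2$, $r\le p$ and $Y_i=\Sigma^{1/2}N_i$ with $\Sigma\in\mathcal M^p$. Suppose the $N_i$ are independent, have rank $r$, and satisfy $ON_i\sim N_i$ for all orthogonal $O$. There is an absolute constant $C$ such that, if $x\ge1$ and $nr\ge C(p+x)$, then with probability at least $1-e^{-x}$ the minimizer of (2) is unique and*
$$\|\log(\Sigma^{-1/2}S\Sigma^{-1/2})\|\le C\sqrt{\frac{p+x}{nr}}.$$

The proof uses Cheeger's inequality, as Franks and Moitra (2020) do. It also uses the device of He and Cheng (2026), who show that a constrained minimizer is a Lipschitz function of the data.

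Under (1), the theorem applies to $\Sigma_1$ with $Y_i=X_i$. It applies to $\Sigma_2$ with $Y_i$ equal to the first $r$ columns of $X_i^\top$; these have full rank almost surely because the column space of $Z_i$ is uniformly distributed. Thus a bounded number of square matrices suffices to estimate both factors to any fixed accuracy, whatever $F$ is.

### 2.2. The one-step estimator

Fix $0<\eta\le\pi/3$ and write $q=\cos\eta$. For a matrix of rank $r$ with singular value decomposition $X=U_1\mathrm{diag}(e^{t_a/2})U_2^\top$, where $U_j$ is $p_j\times r$, define
$$K(u):=\frac{\sinh u}{\cosh u-q},\qquad\kappa_a:=\sum_{b=1}^rK(t_a-t_b),$$
$$\Psi_j(X):=U_j\,\mathrm{diag}(p_j+\kappa_a)\,U_j^\top-rI_{p_j},$$
$$D_j(X):=p_jr(p_j-r)+\sum_{a<b}\Big\{(\kappa_a-\kappa_b)\coth\frac{t_a-t_b}2+4K'(t_a-t_b)\Big\}.$$
At ties, $D_j$ is defined by continuity. Since $K$ is odd, $\sum_a\kappa_a=0$. Hence $\Psi_j(X)\in\mathcal H^{p_j}$ and
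$$\|\Psi_j(X)\|_F^2=p_jr(p_j-r)+\sum_a\kappa_a^2.\tag{3}$$

Compute the preliminary estimators $S_1,S_2$ from the first $n_0=\lceil n^{3/4}\rceil$ observations. For $i>n_0$, let $\tilde X_i=S_1^{-1/2}X_iS_2^{-1/2}$, and set
$$\hat H_j:=2m_j\frac{\sum_{i>n_0}\Psi_j(\tilde X_i)}{\sum_{i>n_0}D_j(\tilde X_i)},\qquad\hat\Sigma_j:=S_j^{1/2}e^{\hat H_j}S_j^{1/2},\qquad\hat\Theta_\eta:=\hat\Sigma_2\otimes\hat\Sigma_1.$$
No density is estimated across observations. Each matrix receives a score built from its own spectrum.

**Theorem 4.** *Let $n\to\infty$ with $p_1/p_2$ bounded and $1/\log n\le\eta\le\pi/3$. Suppose that $W_j(X):=2D_j(X)-\|\Psi_j(X)\|_F^2\ge r^3/4$ for all $X$ of rank $r$ and $j=1,2$. Then, uniformly in $F\in\mathcal F$,*
$$n\,\mathcal R(\hat\Theta_\eta,F)\le\sum_{j=1}^2\frac{4m_j^2}{p_j\,\mathrm EW_j(Z)}+o(1).$$

## 3. The information in the singular values

The quantity $W_j$ has an exact expansion. Define
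$$k(t_1,t_2,t_3):=(1-q)^2\,\frac{4\prod_{a<b}\cosh\{(t_a-t_b)/2\}+1+q}{\prod_{a<b}\{\cosh(t_a-t_b)-q\}},\qquad l(u):=\frac{(2-4q)\cosh u+5-2q-q^2}{(\cosh u-q)^2}.$$

**Lemma 1.** *For every $X$ of rank $r$,*
$$W_j(X)=\mathcal I_j^*+\frac13\sum_{a,b,c\ \mathrm{distinct}}k(t_a,t_b,t_c)+\sum_{a\ne b}l(t_a-t_b).$$

The kernel $k$ is positive, and $l$ is positive when $\eta=\pi/3$. Therefore
$$W_j(X)\ge\mathcal I_j^*\ge r^3/4\qquad\text{for }\eta=\pi/3.\tag{4}$$
For general $\eta$, the inequality $\cosh u-q\ge(1-q)\cosh u$ shows that $k$ and $|l|$ are at most $C\eta^{-4}$. Hence, uniformly in $X$,
$$W_j(X)=p_jr(p_j-r)+r^3J_\eta(\mu_X)+O(r^2\eta^{-4}),\qquad J_\eta(\mu):=\frac13+\frac13\int k\,d\mu^{\otimes3}.\tag{5}$$

The functional $J_\eta$ is translation invariant, and we will see that it is convex in $\mu$. Convexity lets us pass to the limit without any local regularity of the spectrum.

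**Lemma 2.** *If $\mu_n\to\mu$ weakly and $\eta_n\to0$, then $\liminf J_{\eta_n}(\mu_n)\ge J(\mu)$.*

## 4. Lower bounds

Call $F\in\mathcal F$ *regular* if it has a Lebesgue density $f$ such that $\sqrt f$ is continuously differentiable on the matrices of rank $r$. Such an $f$ is a function of $t=(t_1,\dots,t_r)$. Put
$$\lambda_a:=-2\,\partial_{t_a}\log f-p_1,\qquad\mathcal I_j(F):=(p_j-r)r^2+\mathrm E\sum_a(p_j-r+\lambda_a)^2.$$
For a finite mixture of regular laws, let $\mathcal I_j(F)$ denote the corresponding average.

**Lemma 3.** *Let $F$ be a finite mixture of regular laws with $\mathcal I_j(F)<\infty$. Suppose that $v_j:=4m_j^2/\{np_j\mathcal I_j(F)\}\le1/81$ for $j=1,2$. Then, for an absolute constant $C$,*
$$\inf_{\tilde\Theta}\mathcal R(\tilde\Theta,F)\ge\sum_jv_j(1-C\sqrt{v_j}).$$

**Lemma 4.** *(i) For any $p_1,p_2$ there are regular laws with bounded support along which $\mathcal I_j(F)\to\mathcal I_j^*$ for both $j$.*

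*(ii) Let $\mu$ have a density $g\in C_c^\infty(\mathbb R)$, and let the dimensions grow as in Theorem 1. There are regular laws $F_n$ with finite fourth moments such that $\mu_Z\to\mu$ in probability and, for both $j$,*
$$\mathcal I_j(F_n)=p_jr(p_j-r)+r^3\{J(\mu)+o(1)\}.$$

*Proof of Theorem 2.* The upper bound follows from Theorem 4 and (4). The lower bound follows from Lemmas 3 and 4(i). ∎

*Proof of Theorem 1.* For the stated $\eta$, the remainder in (5) is $o(r^3)$. Since $J_\eta\ge1/3$, the hypothesis of Theorem 4 holds for large $n$. That theorem and (5) give, uniformly in $F$,
$$n\,\mathcal R(\hat\Theta_\eta,F)\le\mathcal V\{\mathrm EJ_\eta(\mu_Z)\}+o(1).$$
The bound $J_\eta\ge1/3$ and the lower bound in Theorem 2 now prove (iii).

For (i), use translation invariance and the Skorokhod representation. Lemma 2 and Fatou's lemma then give $\liminf\mathrm EJ_\eta(\mu_Z)\ge\mathrm EJ(\mu)$.

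For (ii), first let $\mu$ take finitely many values, each with a density in $C_c^\infty$. Mix the corresponding laws of Lemma 4(ii) and apply Lemma 3.

Now let $\mu$ be general with $\mathrm EJ(\mu)<\infty$. The empirical law of independent copies of $\mu$ converges weakly to the law of $\mu$, and the average of $J$ over these copies converges to $\mathrm EJ(\mu)$. Approximate each of their densities in $L^1\cap L^3$ by a probability density in $C_c^\infty$. A diagonal argument completes the proof. If $\mathrm EJ(\mu)=\infty$, the bound is zero and only the weak approximation is needed. ∎

## 5. Examples and scope

**Matrix normal data.** The eigenvalues of $Z^\top Z/p_1$ have the Marchenko–Pastur limit. This gives $\int g^3=(3-\gamma)/(4\pi^2\gamma)$, so $J=1/\gamma$ and $\mathcal V=\gamma^{-1}+\gamma$. Lemma 3 applied to the Gaussian density gives the same value, so not knowing $F$ costs nothing. Because translations are allowed in Theorem 1(i), the same upper bound holds whenever $\mathrm{vec}(X)$ is elliptical.

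**Square matrix $t$ data.** Let $p_1=p_2=p$ and fix the degrees of freedom $\nu>0$. The numbers $e^{t_a}/(1+e^{t_a})$ have the arcsine limit (Wachter, 1980). Thus $g(t)=\{2\pi\cosh(t/2)\}^{-1}$, $J=1/2$ and $\mathcal V=4$. This is again the bound of Lemma 3 with $F$ known, since $\lambda_a/p=\tanh(t_a/2)+O(1/p)$.

For comparison, take $\nu>4$ and fix $p$. By the linearization of Virta and Matsuda (2026), the asymptotic variance of the Gaussian estimator in our normalization is at least
$$2(p-1)\frac{\mathrm E(z_{11}z_{12}z_{21}z_{22})}{(\mathrm Ez_{11}^2)^2}=\frac{2(p-1)(\nu-2)}{(\nu-1)(\nu-4)}.$$
This grows linearly in $p$, whereas the bound of Theorem 2 is below $9$ for every $p$ and every generator.

**Scope.** Theorem 1(ii) is a bound for the class of generators with a given limiting spectrum; a particular known generator in that class may be easier. Separability is assumed here, not tested. If the centre is unknown and $F$ has a density, the differences $X_{2i}-X_{2i-1}$ follow (1) with another generator. The minimax upper bounds then hold with an extra factor of two. We do not know whether this factor can be removed.

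## Appendix A. Proofs of technical results

### A.1. Proofs for Section 2

We use concentration of Haar measure. If $\varphi$ is $L$-Lipschitz on $SO(p)^n$ for the Frobenius distance, then
$$\mathbb P(|\varphi-\mathrm E\varphi|>y)\le2e^{-cpy^2/L^2}.\tag{6}$$
See Meckes (2019, Theorem 5.17). For $p=2$ this follows from Gaussian concentration, as the uniform law on the circle is a Lipschitz image of a Gaussian.

We also use the fact that a symmetric matrix $A$ satisfies $\|A\|\le2\max|u^\top Au|$, where $u$ runs over a fixed net of at most $9^p$ unit vectors.

**Proof of Theorem 3.** Gram–Schmidt gives $N_i=U_iT_i$, with $T_i$ upper triangular and $U_i$ a uniformly distributed orthonormal frame. Only the nested spans matter, so we may take $U_i$ to be the first $r$ columns of a Haar matrix in $SO(p)$.

Write $N=nr$, let $U_{ik}$ be the first $k$ columns of $U_i$, and let $P_{ik}=U_{ik}U_{ik}^\top$. The weights satisfy
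$$\sum_kw_k\le2p,\qquad\sum_kw_kk=pr,\qquad\sum_kw_kk(p-k)=r\Big\{p(p-r)+\frac{r^2-1}3\Big\}\ge\frac{r(p^2-1)}3.$$
With $\Omega=\Sigma^{1/2}S^{-1}\Sigma^{1/2}$, minimizing (2) amounts to minimizing the scale invariant function
$$L(\Omega)=\frac1N\sum_{i,k}w_k\log|U_{ik}^\top\Omega U_{ik}|-\log|\Omega|.$$
This function is geodesically convex. Indeed, along $A^\top e^{sG}A$ the term $\log|\Omega|$ is linear. Each other logarithm has second derivative $\|(I-P)GP\|_F^2$, where $P$ projects onto the span of $e^{sG/2}AU_{ik}$.

*Step 1: a good event.* For symmetric $G$, put
$$\Gamma=\frac1N\sum w_kP_{ik},\qquad\mathcal E(G)=\frac1N\sum w_k\|(I-P_{ik})GP_{ik}\|_F^2=\frac1{2N}\sum w_k\|P_{ik}G-GP_{ik}\|_F^2.$$
Let $\epsilon=2^{-14}$. Let $\mathcal G$ be the event that $\|\Gamma-I\|\le\epsilon/4$ and $\mathcal E(G)\ge\epsilon\|G\|_F^2$ for all $G\in\mathcal H^p$. We claim that $\mathbb P(\mathcal G^c)\le Ce^{-cN}$ when $N\ge Cp$.

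For a unit vector $u$, the function $(u^\top\Gamma u)^{1/2}$ of the frames is $\sqrt{2p/N}$-Lipschitz and has second moment one. So (6) and the net give the first condition. That condition implies $\mathcal E(G)\le\mathrm{tr}(\Gamma G^2)\le2\|G\|_F^2$.

Next, let $\Pi$ be an orthogonal projection of rank $s\le p/2$. The fourth moments of Haar measure give
$$\mathrm E\|(I-P_{ik})\Pi P_{ik}\|_F^2=\frac{k(p-k)s(p-s)}{p(p-1)(p+2)},$$
so $\mathrm E\,\mathcal E(\Pi)\ge s/8$. Moreover, $\mathcal E(\Pi)^{1/2}$ is $2\sqrt{p/N}$-Lipschitz in the frames. By (6), it is at least $\sqrt s/4$ except with probability $2e^{-cNs}$.

The projections of rank $s$ have a $\sqrt s/16$-net in Frobenius norm of size $C^{ps}$. Take a union bound over these nets and over $s$. Since $\mathcal E^{1/2}$ is a seminorm bounded by $\sqrt2\|\cdot\|_F$, we obtain $\mathcal E(\Pi)\ge s/64$ for all such $\Pi$, except with probability $Ce^{-cN}$.

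Now diagonalize $G=\sum_ad_ae_ae_a^\top\in\mathcal H^p$. Then
$$\mathcal E(G)=\sum_{a<b}c_{ab}(d_a-d_b)^2,\qquad c_{ab}=\frac1N\sum w_k(e_a^\top P_{ik}e_b)^2.$$
The graph with weights $c_{ab}$ has degrees at most $\|\Gamma\|\le2$. The cut defined by $s\le p/2$ vertices has weight $\mathcal E(\Pi)\ge s/64$, where $\Pi$ projects onto the corresponding $e_a$. Cheeger's inequality says that a graph with degrees at most $\Delta$ and edge expansion $\phi$ has spectral gap at least $\phi^2/(2\Delta)$. Here this equals $\epsilon$, which proves the claim.

*Step 2: strong convexity.* Let $\mathcal B=\{H\in\mathcal H^p:\|H\|\le\rho\}$ for a small absolute constant $\rho$. For $\Omega=I+H$ with $H\in\mathcal B$, put $M_{ik}=U_{ik}(U_{ik}^\top\Omega U_{ik})^{-1}U_{ik}^\top$, so that $M_{ik}\preceq(1-\rho)^{-1}P_{ik}$. On $\mathcal G$, the Euclidean second derivative of $L$ in a direction $G\in\mathcal H^p$ satisfies
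$$\begin{aligned}\mathrm{tr}\{(\Omega^{-1}G)^2\}-\frac1N\sum w_k\mathrm{tr}\{(M_{ik}G)^2\}&\ge\frac{\|G\|_F^2}{(1+\rho)^2}-\frac{\mathrm{tr}(\Gamma G^2)-\mathcal E(G)}{(1-\rho)^2}\\&\ge\frac\epsilon2\|G\|_F^2.\end{aligned}$$
So on $\mathcal G$, the function $H\mapsto L(I+H)$ has a unique minimizer $\tilde H$ in $\mathcal B$.

*Step 3: dependence on the data.* Take two data sets $\mathbf U,\mathbf U'$ in $\mathcal G$ and a point $H\in\mathcal B$. Let $Q_{ik}=\Omega^{1/2}M_{ik}\Omega^{1/2}$ be the projection onto the span of $\Omega^{1/2}U_{ik}$. Then
$$\frac1N\sum w_kQ_{ik}\preceq CI,\qquad\|Q_{ik}-Q'_{ik}\|_F=\sqrt2\|(I-Q_{ik}')Q_{ik}\|_F\le C\|U_i-U_i'\|_F.$$
Write $\tilde G=\Omega^{-1/2}G\Omega^{-1/2}$. The identity $Q-Q'=Q(Q-Q')+(Q-Q')Q'$ and the Cauchy–Schwarz inequality give
$$\begin{aligned}|\langle\nabla L-\nabla L',G\rangle|&\le\frac1N\sum w_k\big(\|\tilde GQ_{ik}\|_F+\|\tilde GQ'_{ik}\|_F\big)\|Q_{ik}-Q'_{ik}\|_F\\&\le C\sqrt{p/N}\,\|G\|_F\|\mathbf U-\mathbf U'\|_F.\end{aligned}$$
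Strong convexity and the first-order conditions for the two minimizers now yield
$$\|\tilde H-\tilde H'\|_F\le C\sqrt{p/N}\,\|\mathbf U-\mathbf U'\|_F.$$

*Step 4: localization.* Fix a unit vector $u$. Extend $u^\top\tilde Hu$ from $\mathcal G$ to a function $\varphi$ on $SO(p)^n$ with the same Lipschitz constant.

The event $\mathcal G$ is rotation invariant, and $\tilde H$ is equivariant and traceless. Hence $\mathrm E(\varphi1_{\mathcal G})=0$, and
$$|\mathrm E\varphi|\,\mathbb P(\mathcal G)\le(\mathrm{Var}\,\varphi)^{1/2}\le C/\sqrt N.$$
By (6) and the net, with probability at least $1-e^{-x}$ the event $\mathcal G$ holds and $\|\tilde H\|\le C\sqrt{(p+x)/N}<\rho$.

In that case $\tilde H$ is interior to $\mathcal B$. By scale invariance, $I+\tilde H$ is a critical point of $L$, and by geodesic convexity it is a global minimizer. The minimizers form a connected set, so Step 2 gives uniqueness up to scale. Normalizing the determinant proves the bound. ∎

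In the rest of this subsection, $\Lambda$ denotes a factor of the form $C\eta^{-C}$, where $C$ depends only on the bound for $p_1/p_2$. For $H=(H_1,H_2)\in\mathcal H^{p_1}\times\mathcal H^{p_2}$, put
$$|H|=\max_j\|H_j\|,\qquad X_H=e^{H_1/2}Xe^{H_2/2},$$
and let $\dot\Psi_j(X)[H]$ be the derivative of $\Psi_j(X_{sH})$ at $s=0$.

**Lemma 5.** *For all $X$ of rank $r$ and $|H|\le c\eta$,*
$$\|\Psi_j(X)\|\le\Lambda r,\qquad\|\dot\Psi_j(X)[H]\|\le\Lambda r|H|,\qquad\|\Psi_j(X_H)-\Psi_j(X)-\dot\Psi_j(X)[H]\|\le\Lambda r|H|^2,$$
$$|D_j(X)|\le\Lambda r^3,\qquad|D_j(X_H)-D_j(X)|\le\Lambda r^3|H|.$$
*Moreover, for $Z\sim F\in\mathcal F$,*
$$\mathrm E\Psi_j(Z)=0,\qquad\mathrm E\dot\Psi_j(Z)[H]=\frac{\mathrm ED_j(Z)}{2m_j}H_j.$$

**Proof.** Let $A=XX^\top$, $B=X^\top X$ and $\omega=e^{i\eta}$. Write $X=A^{1/2}V=VB^{1/2}$ with $V^\top V=I_r$. Since $K(\log y)=\mathrm{Re}\{1+2\omega/(y-\omega)\}$, we have
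$$\Psi_1(X)=(p_1-r)VV^\top+\mathrm{Re}\,\mathrm{tr}_2\{I+2\omega(A\otimes B^{-1}-\omega I)^{-1}\},$$
where $\mathrm{tr}_2$ is the partial trace over the second factor. The formula for $\Psi_2$ has $B$ in place of $A$ and no first term. It is treated in the same way.

Take $|H|=1$. Replace $X$ by $X_{zH}$ and continue to complex $z$ with $|z|\le c\eta$. With $G_j=e^{zH_j/2}$, the matrices $A$ and $B$ become
$$G_1A^{1/2}(I+E_1)A^{1/2}G_1\quad\text{and}\quad G_2B^{1/2}(I+E_2)B^{1/2}G_2,$$
where $E_1=V(G_2^2-I)V^\top$ and $E_2=V^\top(G_1^2-I)V$. Put $T=A\otimes B^{-1}\succeq0$ and $G=G_1\otimes G_2^{-1}$. The matrix to be inverted becomes
$$G\{T^{1/2}(I+E)T^{1/2}-\omega G^{-2}\}G,\qquad\|E\|+\|G^{-2}-I\|\le C|z|.$$
For a complex unit vector $v$, let $\tau=v^*Tv\ge0$. The quadratic form of the matrix in braces at $v$ has modulus at least
$$|\tau-\omega|-C|z|(\tau+1)\ge\{\sin(\eta/2)-C|z|\}(\tau+1)\ge\eta/4.$$
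So the inverse is holomorphic in $z$ and has norm at most $C/\eta$. The same holds with $\bar\omega$ in place of $\omega$, and the real part is the average of the two expressions.

The projection $VV^\top$ continues to $G_1V(V^\top G_1^2V)^{-1}V^\top G_1$, which is holomorphic and bounded. The partial trace increases the norm by a factor of at most $r$. Cauchy's estimates now give the bounds for $\Psi_j$.

Apart from its constant term, $D_j$ is a sum of $O(r^3)$ terms of the form $K'(t_a-t_b)$ or
$$\{K(t_a-t_c)-K(t_b-t_c)\}\coth\{(t_a-t_b)/2\}.$$
These terms and their gradients are bounded by $\Lambda$. Near $t_a=t_b$, this is seen by writing the difference as an integral of $K'$. Since $|t_a(X_H)-t_a(X)|\le2|H|$, the bounds for $D_j$ follow.

By symmetry, we prove the last claim for $j=1$. The matrix $\mathrm E\Psi_1(Ze^{H_2/2})$ is traceless and invariant under orthogonal conjugation, so it is zero. The linear map $H_1\mapsto\mathrm E\dot\Psi_1(Z)[H_1,0]$ on $\mathcal H^{p_1}$ commutes with orthogonal conjugation. By Schur's lemma it is a multiple of the identity, and it remains to find its trace.

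Fix $X$ with distinct $t_a$, let $H_1$ be any symmetric matrix, and work in an eigenbasis of $A$. The derivative of $A$ is $(H_1A+AH_1)/2$. By first-order perturbation theory, the coefficient of $(H_1)_{ab}$ in $(\dot\Psi_1)_{ab}$ is:

- $\frac12(\kappa_a-\kappa_b)\coth\{(t_a-t_b)/2\}$ for $a<b\le r$;
- $\frac12(p_1+\kappa_a)$ for $a\le r<b$;
- $\sum_{c\ne a}K'(t_a-t_c)$ for $a=b\le r$;
- zero for $a,b>r$.

These coefficients sum to $D_1(X)/2$. The derivative vanishes in the direction $I$, so $D_1(X)/2$ is also its trace on $\mathcal H^{p_1}$. Ties follow by continuity. ∎

**Proof of Theorem 4.** Put $h=n^{-1/3}$ and $H_j=\log(S_j^{-1/2}\Sigma_jS_j^{-1/2})$. By Theorem 3 with $x=2\log n$, for large $n$ we have $|H|\le h$ with probability at least $1-2n^{-2}$. Condition on a preliminary sample with this property. By the polar decomposition and sphericity, we may write $\tilde X_i=(Z_i)_H$ for $i>n_0$, with independent $Z_i\sim F$.

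Fix $j$ and omit it from $\Psi,D,m,p$. Let $\bar\Psi,\bar D$ be the averages over the $\tilde X_i$, and let $\bar\Psi_0$ be the average of the $\Psi(Z_i)$. Put $\delta=\mathrm ED(Z)$. The hypothesis gives $\delta\ge r^3/8$, so $2m/\delta\le C/r$. By Lemma 5,
$$\bar\Psi=\bar\Psi_0+\frac{\delta}{2m}H_j+\Delta.$$
Here $\Delta$ is an average of independent centred terms of norm at most $\Lambda rh$, plus a remainder of norm at most $\Lambda rh^2$. Consequently,
$$\|\Delta\|\le\Lambda rh,\qquad\mathrm E\|\Delta\|_F^2\le\Lambda pr^2(h^2/n+h^4)\le\Lambda pr^2h^4.$$

Conjugating the $\Psi(Z_i)$ by independent Haar rotations does not change their law. As a function of these rotations, $u^\top\bar\Psi_0u$ is centred and $\Lambda r/\sqrt n$-Lipschitz. So (6) and the net give $\|\bar\Psi_0\|\le\Lambda rh$ with probability $1-O(n^{-2})$. Hoeffding's inequality and Lemma 5 give $|\bar D-\delta|\le\Lambda r^3h$ with probability $1-O(n^{-2})$.

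On the intersection $\mathcal A$ of these two events, $\|\hat H_j\|\le\Lambda h$ and
$$\|\hat H_j-H_j\|_F\le\frac{2m}\delta\|\bar\Psi_0\|_F+\frac Cr\|\Delta\|_F+\Lambda\sqrt p\,h^2.\tag{7}$$

The differential of the matrix exponential satisfies, for symmetric $A$ and $G$ with $\|A\|\le\rho$,
$$\|e^{-A/2}\,d\exp_A(G)\,e^{-A/2}\|_F\le\frac{\sinh\rho}\rho\|G\|_F.\tag{8}$$
Indeed, in an eigenbasis of $A$ the entries of $G$ are multiplied by $\sinh(y)/y$, where $y$ is half a difference of eigenvalues.

Let $d_j=\|\log(\Sigma_j^{-1/2}\hat\Sigma_j\Sigma_j^{-1/2})\|_F$. This is the Riemannian distance between $e^{\hat H_j}$ and $e^{H_j}$. On $\mathcal A$, (8) gives $d_j\le(1+\Lambda h)\|\hat H_j-H_j\|_F$. Also, $\mathrm E\|\bar\Psi_0\|_F^2=s/(n-n_0)$, where $s=\mathrm E\|\Psi(Z)\|_F^2$. Thus (7) yields
$$\Big\{\frac np\mathrm E(d_j^21_{\mathcal A})\Big\}^{1/2}\le\{1+o(1)\}\Big(\frac{4m^2s}{p\delta^2}\Big)^{1/2}+\Lambda n^{-1/6}.$$
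The last term tends to zero. Moreover, $s/\delta^2\le1/(2\delta-s)=1/\mathrm EW_j(Z)$, so the main term is bounded.

Before truncation, the loss equals $d_1^2/p_1+d_2^2/p_2$. The exceptional events contribute $O(n^{-2})$ to the truncated loss. The theorem follows. ∎

### A.2. Proofs for Section 3

**Proof of Lemma 1.** By continuity, assume that the $t_a$ are distinct. Put $K_0(u)=\coth(u/2)$, $\kappa_a^0=\sum_{b\ne a}K_0(t_a-t_b)$ and $\varrho=K_0-K$. Since $\sum_{a<b}(\kappa_a-\kappa_b)K_0(t_a-t_b)=\sum_a\kappa_a\kappa_a^0$, equation (3) gives
$$W_j=p_jr(p_j-r)+\sum_a\{(\kappa_a^0)^2-(\kappa_a^0-\kappa_a)^2\}+4\sum_{a\ne b}K'(t_a-t_b).$$
We expand the squares and group the terms by the set of indices they involve.

An ordered pair with $t_a-t_b=u$ contributes $2K_0K-K^2+4K'$. With $y=\cosh u$,
$$K_0K=\frac{y+1}{y-q},\qquad K^2=\frac{y^2-1}{(y-q)^2},\qquad K'=\frac{1-qy}{(y-q)^2}.$$
So this contribution equals $1+l(u)$.

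An unordered triple with consecutive gaps $u,v>0$ contributes $2\{Q(K_0)-Q(\varrho)\}$, where
$$Q(\phi)=\phi(u+v)\{\phi(u)+\phi(v)\}-\phi(u)\phi(v).$$
The addition formula for $\coth$ gives $Q(K_0)=1$. For the second term, note that
$$\varrho(u)=\frac{(1-q)\coth(u/2)}{\cosh u-q},\qquad\frac1{\varrho(u)}=\frac{\sinh u-(1+q)\tanh(u/2)}{1-q}.$$
With products taken over $s\in\{u,v,u+v\}$, we have
$$\sinh(u+v)-\sinh u-\sinh v=4\prod\sinh\frac s2,\qquad\tanh\frac u2+\tanh\frac v2-\tanh\frac{u+v}2=\prod\tanh\frac s2.$$
Therefore
$$-Q(\varrho)=\Big\{\frac1{\varrho(u+v)}-\frac1{\varrho(u)}-\frac1{\varrho(v)}\Big\}\prod\varrho(s)=k.$$
Each unordered triple thus contributes $2(1+k)$. The constant contributions sum to $r(r-1)+r(r-1)(r-2)/3=r(r^2-1)/3$. ∎

**Proof of Lemma 2.** For $0<\theta<\pi$, the function $1/(\cosh u+\cos\theta)$ has the positive Fourier transform $2\pi\sinh(\theta\xi)/\{\sin\theta\sinh(\pi\xi)\}$. Hence the following two functions are positive definite:
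$$\beta(u)=\frac1{\cosh u-q},\qquad\alpha(u)=\frac{\cosh(u/2)}{\cosh u-q}=\frac14\sum_\pm\frac1{\cosh(u/2)\pm\cos(\eta/2)}.$$
The kernel $k$ is a positive combination of $\prod_{a<b}\alpha(t_a-t_b)$ and $\prod_{a<b}\beta(t_a-t_b)$.

Write $\alpha(t-s)=\langle e_t,e_s\rangle$ for vectors $e_t$ in a Hilbert space, and put $B_\mu=\int e_t\otimes e_t\,d\mu(t)\succeq0$. Then
$$\int\prod_{a<b}\alpha(t_a-t_b)\,d\mu^{\otimes3}=\mathrm{tr}(B_\mu^3).$$
The right side is the cube of the Schatten $3$-norm of $B_\mu$, and $B_\mu$ is linear in $\mu$. The same argument applies to $\beta$. So $J_\eta$ is convex.

Let $\phi_s$ be the $N(0,s)$ density. Translation invariance and Jensen's inequality give $J_\eta(\mu_n)\ge J_\eta(\mu_n*\phi_s)$. For fixed $s$, the densities of $\mu_n*\phi_s$ converge uniformly to the density $g_s$ of $\mu*\phi_s$. As $\eta\to0$,
$$\eta^2k(t,t+\eta x,t+\eta y)\to\frac{12}{(1+x^2)(1+y^2)\{1+(x-y)^2\}}.$$
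The integral of this limit over $(x,y)$ is $4\pi^2$, because a sum of three independent standard Cauchy variables has density $1/(3\pi)$ at zero. Changing variables and applying Fatou's lemma gives
$$\liminf J_{\eta_n}(\mu_n)\ge\frac13+\frac{4\pi^2}3\int g_s^3.$$
As $s\to0$, the right side tends to $J(\mu)$. When $J(\mu)=\infty$, this follows from the weak compactness of bounded sets in $L^3$. ∎

### A.3. Proofs for Section 4

**Proof of Lemma 3.** For a mixture, we reveal the component from which each observation was drawn. This can only lower the minimax risk, and the Fisher informations average.

For a regular law, the score at $\Sigma_j=I$ in the direction $G\in\mathcal H^{p_j}$ is
$$\tfrac12\langle U_j\mathrm{diag}(p_1+\lambda_a)U_j^\top,G\rangle.$$
Adding a multiple of the identity to the matrix on the left changes nothing. So we may replace that matrix by $U_j\mathrm{diag}(p_j+\lambda_a)U_j^\top-rI$, whose expected squared norm is $\mathcal I_j(F)$. By orthogonal invariance, the score is centred and has variance at most $\mathcal I_j(F)\|G\|_F^2/(4m_j)$.

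Now parametrize $\Sigma_j=e^{H_j}$, with $H_j\in\mathcal H^{p_j}$ and $\|H_j\|\le\rho_j:=v_j^{1/4}\le1/3$. By affine equivariance and (8), the Fisher information matrix of the sample for $H_j$ has trace at most
$$(1+C\rho_j^2)\frac{n\mathcal I_j(F)}4=(1+C\rho_j^2)\frac{m_j^2}{p_jv_j},$$
whatever the other parameter is.

Give $H_1,H_2$ independent priors with densities proportional to
$$\min\{1,2(1-\|H_j\|/\rho_j)_+\}^2\,\phi_j(H_j).$$
Here $\phi_j$ is the centred Gaussian density on $\mathcal H^{p_j}$ with coordinate variance $c\rho_j^2/p_j$. For small $c$, it gives mass at least $1/2$ to $\{\|H_j\|\le\rho_j/2\}$. Differentiating the square root of the prior shows that its Fisher information has trace at most $Cm_jp_j/\rho_j^2$.

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes quadratic risk for an $m$-dimensional parameter from below by $m^2$ divided by the sum of these two traces. Apply it to $H_j$, conditionally on the other parameter. Since $p_j^2\le2m_j$, every estimator $\tilde H_j$ satisfies
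$$\frac1{p_j}\mathrm E\|\tilde H_j-H_j\|_F^2\ge\frac{v_j}{1+C\rho_j^2+Cv_j/\rho_j^2}\ge v_j(1-C\sqrt{v_j}).$$

Finally, we have $\|\log(\Theta^{-1/2}\tilde\Theta\Theta^{-1/2})\|_F\ge\|\log\tilde\Theta-\log\Theta\|_F$ (Bhatia, 2007, Theorem 6.1.4). Project $\log\tilde\Theta$ onto the convex set of matrices $H_2\otimes I+I\otimes H_1$ with $H_j\in\mathcal H^{p_j}$ and $\|H_j\|\le\rho_j$. This gives estimators $\tilde H_j$ for which $\sum_j\|\tilde H_j-H_j\|_F^2/p_j$ is at most the untruncated loss. The sum is also at most $4\rho_1^2+4\rho_2^2<1$, so it is at most the truncated loss. ∎

**Proof of Lemma 4.** If $Z$ has density $f$, then the eigenvalues $x_a=e^{t_a}$ of $Z^\top Z$ have density proportional to
$$f\prod_ax_a^{(p_1-r-1)/2}\prod_{a<b}|x_a-x_b|.\tag{9}$$

(i) Let $t_a=L(\xi_a-3a)$, where the $\xi_a$ are independent with density $\phi^2$ and $\phi\in C_c^\infty(-1,1)$. Give $Z$ independent uniform singular frames. If $f_0$ is the density of $t$, then (9) shows that
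$$f\propto f_0(t)\,e^{-p_1\sum_at_a/2}\prod_{a<b}\frac1{\sinh\{(t_a-t_b)/2\}}.$$
This law is regular, and $\lambda_a=\kappa_a^0-2\partial_{t_a}\log f_0$. All gaps are at least $L$, and $\mathrm E(\partial_{t_a}\log f_0)^2=O(L^{-2})$. So $\lambda_a\to r+1-2a$ in $L^2$ as $L\to\infty$. These limits sum to zero, and their squares sum to $r(r^2-1)/3$. This proves (i).

(ii) Choose a smooth $\zeta\ge0$ on $[0,\infty)$ that vanishes on $\exp(\mathrm{supp}\,g)$ and equals $4\log x$ for large $x$. Put
$$V(x)=2\int\log|x-e^s|\,g(s)\,ds+\zeta(x),\qquad f\propto\prod_ax_a^{-(p_1-r-1)/2}e^{-rV(x_a)/2}.$$
By (9), the eigenvalue density is proportional to $\prod_{a<b}|x_a-x_b|\prod_ae^{-rV(x_a)/2}$. This is bounded by a multiple of $\prod_a(1+x_a)^{-2r-1}$. So $f$ defines a regular law with finite fourth moments.

We use the following result (Borot and Guionnet, 2013, Theorem 1.1). If $V$ is continuous on $[0,\infty)$ and $\liminf_{x\to\infty}V(x)/(2\log x)>1$, then the empirical measure of such $x_a$ converges to the unique probability measure $\sigma$ for which $V(x)-2\int\log|x-y|\,d\sigma(y)$ attains its minimum $\sigma$-almost everywhere. By construction, $\sigma$ is the image of $\mu$ under the exponential map. Hence $\mu_Z\to\mu$ in probability.

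Next, $\lambda_a=r\psi(t_a)-1$, where $\psi(t)=e^tV'(e^t)-1$ is bounded and continuous. On the support of $g$, the function $\psi$ equals
$$Tg(t):=\mathrm{p.v.}\int\coth\{(t-s)/2\}\,g(s)\,ds.$$
Antisymmetry gives $\int(Tg)g=0$. Therefore
$$\mathcal I_j(F_n)=p_jr(p_j-r)+r^3\Big\{\int(Tg)^2g+o(1)\Big\}.$$

It remains to evaluate this integral. The function $\Phi(z)=\int\coth\{(z-s)/2\}g(s)\,ds$ is holomorphic in the strip $0<\mathrm{Im}\,z<2\pi$. Its boundary values are $Tg-2\pi ig$ on the lower edge and $Tg+2\pi ig$ on the upper edge, and $\Phi\to\pm1$ as $\mathrm{Re}\,z\to\pm\infty$. Integrating $\Phi^3$ around the strip gives
$$-2i\int\{6\pi(Tg)^2g-8\pi^3g^3\}+4\pi i=0.$$
Thus $\int(Tg)^2g=\frac13+\frac{4\pi^2}3\int g^3=J(\mu)$. ∎
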